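\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Love--Lieb Equation]{The Love--Lieb Equation:\\
Monodromy and Transcendence over Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 45E10, 12H05, Secondary: 34M15, 82B23}

\begin{document}

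\begin{abstract}
The Love--Lieb integral equation describes two coaxial conducting discs and the
ground states of the Lieb--Liniger and Gaudin--Yang gases. No closed form for its
solution has been found. We show that there is none, even if arbitrary
meromorphic functions are admitted as ingredients. For every value of the
coupling the solution has an infinite-dimensional monodromy space. It satisfies
no algebraic differential equation with meromorphic coefficients, and it is not
representable by quadratures and meromorphic functions. We then determine the
local structure of the capacitance at a sequence of imaginary couplings. We
deduce that the two capacitances of a pair of discs are differentially
independent over the field of meromorphic functions on the punctured plane, and
that both ground-state energies are differentially transcendental over this field.
\end{abstract}

\maketitle
\tableofcontents

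\section{Introduction}

The subject of this paper is the \emph{Love--Lieb equation}
\begin{equation}\label{LL}
u(x)-\int_{-B}^{B}k(x-y)u(y)\,dy=g(x),\qquad k(x):=\frac{\lambda}{\pi(1+x^2)} .
\end{equation}
Here $B>0$, and $\lambda$ is real with $0<|\lambda|\le1$. When $g=1$ we write the
solution as $u(x;B)$, and put
\[
Q(B)=Q_\lambda(B):=\int_{-B}^Bu(x;B)\,dx,\qquad
E(B):=\int_{-B}^Bx^2u(x;B)\,dx .
\]
We call $x$ the \emph{rapidity} and $B$ the \emph{coupling}.

Hafen in 1910 and Love \cite{Lo} in 1949 met this equation in electrostatics.
Take two coaxial discs of radius $B$ at distance $1$, held at potentials $1$ and
$-\lambda$, where $\lambda=\pm1$. In Gaussian units the first disc carries the
charge $Q_\lambda(B)/\pi$. Thus $Q_1$ and $Q_{-1}$ are the two \emph{capacitances}
of the pair, up to normalization.

The same equation is the end result of the Bethe ansatz for two basic quantum
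gases. The ground-state energy $e_{\rm LL}(\gamma)$ of the Bose gas of Lieb and
Liniger \cite{LiLi}, and the energy $e_{\rm GY}(\gamma)$ of the balanced
attractive Gaudin--Yang Fermi gas \cite{Ga}, are given parametrically by
\begin{equation}\label{energies}
\begin{aligned}
\gamma&=\frac{2\pi}{Q}, & e_{\rm LL}&=\frac{\gamma^3}{2\pi}E &&(\lambda=1),\\
\gamma&=\frac{\pi}{2Q}, & e_{\rm GY}&=-\frac{\gamma^2}4+\frac{2\gamma^3}{\pi}E
&&(\lambda=-1).
\end{aligned}
\end{equation}
The case $\lambda=-1$, $g=1/(1+4x^2)$ is Hulth\'en's equation for the Heisenberg
antiferromagnet in a magnetic field. These facts are collected in the survey of
Farina, Lang and Martin \cite{FLM}.

Although the quantum models are called exactly solvable, nobody has solved
\eqref{LL} explicitly. The survey records that the solution ``is not known in
closed form'', and describes the many methods that grew out of attempts to find
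it. We prove that no closed form exists, either in the rapidity or in the
coupling. Sections \ref{s11}--\ref{s15} give an overview, and precise statements
follow in Section \ref{s2}.

\subsection{Closed forms}\label{s11}

A function is \emph{differentially algebraic} over a differential field if it
satisfies a nontrivial polynomial differential equation with coefficients in that
field. Otherwise it is \emph{differentially transcendental}.

For \eqref{LL} it is not enough to work over the rational functions. By
H\"older's theorem the gamma function is differentially transcendental over that
field, and functions of gamma type are natural candidates for a closed form.
Indeed for $|\lambda|<1$ the resolvent kernel on the whole line is the meromorphic
function
\[
\sum_{n\ge1}\frac{n\lambda^n}{\pi(n^2+x^2)} .
\]
We therefore work over the field $\sM(\CC)$ of all meromorphic functions of the
rapidity, and the field $\sM(\CC^*)$ of all meromorphic functions of a nonzero
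coupling.

The functions differentially algebraic over these fields include the gamma,
Barnes and zeta functions. The class is closed under field operations,
differentiation, integration and solution of algebraic differential equations.
It is also closed under substitution into any elementary, hypergeometric,
elliptic, modular or Painlev\'e function.

\subsection{Continuation in the rapidity}

For fixed $B$ the solution continues along all paths avoiding $\pm B+i\ZZ$. A loop
around one of these points adds to it a multiple of one of its own translates.
The translates are linearly independent, so the jets of the branches are Zariski
dense. This part of the argument is linear and short.

\subsection{Continuation in the coupling}

In the variable $B$ the monodromy is nonlinear. Near $B=in/2$ we show that $Q$ is
a meromorphic function of a local coordinate $b$ and of an imaginary power
$\sigma=b^{\theta_n}$. A differential equation for $Q$ then persists when $\sigma$
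is treated as a free variable. Hence the \emph{infinitesimal monodromy function}
$\sigma\partial_\sigma Q$ solves the linearized equation. The main step is an exact
formula for this function. The formula shows that, as $n$ varies, these functions
span an infinite-dimensional space, which no linear differential equation allows.

\subsection{Prior work}

Most work on \eqref{LL} concerns expansions. For large $B$ it goes back to
Kirchhoff. More recently there are the results of Tracy and Widom \cite{TW}, the
all-orders method of Mari\~no and Reis \cite{MR}, and the trans-series of Bajnok,
Balog, Heged\H{u}s and Vona \cite{BBHV}. Lang, Hekking and Minguzzi \cite{LHM}
conjectured a partial resummation of the series for small $B$. Ristivojevic
\cite{Ri} found differential relations that reduce all moments of $u$ to a single
one, but they do not close. Faccioli et al.\ \cite{Fa} give accurate
approximations, and note that no exact closed expression is available. For finite
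Heisenberg chains, Bellwood and Munro \cite{BM} found ground states that are not
solvable by radicals. We know of no published impossibility theorem for \eqref{LL}.

Several of our techniques have precedents. Kalugin \cite{Ka}, and Verberkmoes and
Nienhuis \cite{VN}, computed the monodromy of the Bethe integral equations of
tiling models and used it to solve them. We use the bookkeeping of Lagarias and Li
\cite[Sects.~3--4]{LaLi}, who describe the Lerch transcendent by explicit monodromy
functions, one for each generating loop, and by the infinite-dimensional space
that they span. Passing to the complement of the interval is a classical device in
the Bethe ansatz, see Griffiths \cite{Gr}. Expansions in $b$ and $b^\theta$ are
familiar from Jimbo's work \cite{Ji} on the sixth Painlev\'e equation. Cantat and
Loray \cite{CL} used nonlinear monodromy to prove that equation irreducible.

\subsection{Present work}\label{s15}

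There are three contributions.
\begin{enumerate}
\item[(i)] We compute the monodromy of the solution, and rule out a closed form at
every individual value of the coupling.
\item[(ii)] We find the local structure of $Q$ at all the points $in/2$, $n\geq 1$,
together with its infinitesimal monodromy.
\item[(iii)] We prove that the capacitances and the energies are differentially
transcendental over $\sM(\CC^*)$, and that no differential relation over this
field connects the two capacitances.
\end{enumerate}
The proofs are analytic, and need no arithmetic hypothesis on $\lambda$ or $B$.

\section{Summary of main results}\label{s2}

For the first two theorems fix $B>0$, and let $g\in\sM(\CC)$ be nonzero with no
pole on $[-B,B]$. Equation \eqref{LL} has a unique solution (see Lemma
\ref{coercive}). The equation itself extends $u$ meromorphically to the plane cut
along $[-B,B]\pm i$. We call this the \emph{principal branch}, and put
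$u_n(x):=u(x-in)$.

Choose a base point with $\re x>B$. Let $T_n$ denote continuation along a loop that
crosses the segment $[-B,B]+in$ once, downwards, and meets no other such segment.
This loop encircles $B+in$. The \emph{monodromy function} of $\phi$ for this loop
is $M_n\phi:=T_n\phi-\phi$.

\begin{theorem}\label{thA}
\emph{(Love--Lieb Monodromy Formulas)}
The functions $u_n$ continue meromorphically along every path in
$\CC\smallsetminus(\pm B+i\ZZ)$. They are linearly independent over $\sM(\CC)$, and
\[
M_nu_{n+1}=\lambda u_n,\qquad M_nu_{n-1}=-\lambda u_n,\qquad
M_nu_j=0\quad(j\ne n\pm1).
\]
\end{theorem}

\begin{theorem}\label{thB}
\emph{(Transcendence of the Solution)}

(1) The function $u$ is differentially transcendental over $\sM(\CC)$.

(2) It cannot be obtained from functions meromorphic on $\CC$ by finitely many
compositions, field operations, differentiations, integrations and solutions of
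algebraic equations.
\end{theorem}

These are proved in Section \ref{s3}. From now on $g=1$. In Section \ref{s4} we
continue $Q$ holomorphically to $\re B>0$. For $0<\re B<1$ we also continue
$u(x;B)$ to a function $U(x;B)$ holomorphic in $|\re x|<\re B$, and we define
\begin{equation}\label{An}
A_n(B):=\int_{in-B}^{B}U(x;B)\,U(in-x;B)\,dx,\qquad n\ge1 .
\end{equation}
Put
\[
\omega_n:=1-\frac{in}2,\qquad
\theta_n:=-\frac i\pi\operatorname{arsinh}\frac{\lambda^n}{2}.
\]
For $\lambda=\pm1$ each $\theta_n$ is one of $\pm\frac i\pi\log\frac{1+\sqrt5}2$.
The next result is proved in Section \ref{s5}.

\begin{theorem}\label{thC}
\emph{(Local Structure in the Coupling)}
For each $n\ge1$ there is a function $\sQ_n(b,\sigma)$, meromorphic in a
neighborhood of $\{b=0,\ |\sigma|=1\}$, with the following properties at all but
finitely many points $(0,\sigma_0)$ of that circle.

(1) It is holomorphic and nonzero in a neighborhood of $(0,\sigma_0)$.

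(2) If $b>0$ and $(b,b^{\theta_n})$ lies in this neighborhood, then at
$B=in/2+\omega_nb$ one has
\[
\sQ_n(b,b^{\theta_n})=Q(B),\qquad
(\sigma\partial_\sigma\sQ_n)(b,b^{\theta_n})=\frac{2A_n(B)}{\cos\pi\theta_n}.
\]
\end{theorem}

In Section \ref{s6} we show that the $A_n$ satisfy no common linear differential
equation. Section \ref{s7} deduces the last two theorems.

\begin{theorem}\label{thD}
\emph{(Transcendence and Independence of the Capacitances)}

(1) Let $P(B,y_0,\dots,y_m)$ be a nonzero polynomial in $y_1,\dots,y_m$ whose
coefficients are holomorphic functions of $(B,y_0)\in(\CC^*)^2$. Then
\[
P(B,Q_\lambda,Q_\lambda',\dots,Q_\lambda^{(m)})\not\equiv0 .
\]
In particular $Q_\lambda$ is differentially transcendental over $\sM(\CC^*)$.

(2) The functions $Q_1$, $Q_{-1}$ and all their derivatives are algebraically
independent over $\sM(\CC^*)$.
\end{theorem}

\begin{theorem}\label{thE}
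\emph{(Transcendence of the Ground-State Energies)}
The functions $e_{\rm LL}(\gamma)$ and $e_{\rm GY}(\gamma)$ are differentially
transcendental over $\sM(\CC^*)$.
\end{theorem}

\noindent\textbf{Remark on notation.}
Integrals between complex points run along straight segments unless we say
otherwise. The pairing $\langle f,h\rangle=\int fh$ is bilinear, and
``symmetric'' refers to it. We write $f\otimes h$ for the operator with kernel
$f(\zeta)h(\eta)$. The real part of an operator is its Hermitian part. If it is at
least $\delta>0$, then the operator and all its compressions have inverses of norm
at most $1/\delta$. The integral operator in \eqref{LL} is $K_B$, and
$(1-K_B)^{-1}=1+R_B$. The kernel of $R_B$ satisfies
$R_B(x,y)=R_B(y,x)=R_B(-x,-y)$.

\section{Analytic continuation in the rapidity}\label{s3}

\subsection{Monodromy functions}

\begin{proof}[Proof of Theorem \ref{thA}]
Define
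\[
C(x):=\frac1{2\pi i}\int_{-B}^B\frac{u(y)}{y-x}\,dy,\qquad C_n(x):=C(x-in).
\]
Splitting $k$ into partial fractions turns \eqref{LL} into
\begin{equation}\label{pf}
u_n(x)=g(x-in)+\lambda\bigl(C_{n-1}(x)-C_{n+1}(x)\bigr).
\end{equation}
Across the open segment $(-B,B)+in$ all the $C_j$ with $j\ne n$ are holomorphic,
and so is $u_n$. By the Plemelj formula, $C_n$ continues downwards across it to
$C_n+u_n$, and upwards to $C_n-u_n$. So each crossing preserves the
$\sM(\CC)$-span of $1$ and the $C_j$. This gives continuation along every path, and
\eqref{pf} gives the stated monodromy functions.

Suppose that a finite sum $\sum_{n\le N}c_nu_n$ vanishes, with $c_n\in\sM(\CC)$ and
$c_N\ne0$. Applying $M_{N+1}$ gives $\lambda c_Nu_{N+1}=0$. Then $u=0$, contrary to
$g\ne0$.
\end{proof}

We record one consequence. Let $U$ be the continuation of $u$ from $(-B,B)$ to the
strip $|\re x|<B$. Crossing the segments upwards in turn, we find
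\begin{equation}\label{strip}
U(x)=\sum_{l=0}^{j}\lambda^lu(x-il)\qquad(j<\im x<j+1,\ \ j\ge0).
\end{equation}
In particular
\begin{equation}\label{diff}
U(x)-\lambda U(x-i)=u(x)\qquad(\im x>1).
\end{equation}

\subsection{Transcendence of the solution}

\begin{proof}[Proof of Theorem \ref{thB}]
(1) Suppose that $P(x;u,\dots,u^{(m)})=0$, where $P$ is a polynomial over
$\sM(\CC)$. Then every branch of $u$ satisfies this equation. Apply to $u_0$ first
$T_1^{k_1}$, then $T_2^{k_2}$, and so on up to $T_{m+1}^{k_{m+1}}$. We obtain the
branches
\[
u_0+\sum_{j=1}^{m+1}(-\lambda)^jk_1\cdots k_j\,u_j,\qquad k_1,\dots,k_{m+1}\in\ZZ .
\]
Their coefficient vectors are Zariski dense in $\CC^{m+1}$. Hence
$u_0+\sum c_ju_j$ satisfies the equation for all complex $c_j$. The Wronskian of
$u_1,\dots,u_{m+1}$ is not identically zero. At a generic point $x$ the $m$-jets of
these solutions therefore fill $\CC^{m+1}$, and so $P=0$.

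(2) We use Khovanskii's theorem on generalized quadratures \cite[Chap.~5]{Kh}. For
a function obtained in the stated way, it says that the closure of the monodromy
group, in the group of permutations of the branches, has a finite descending chain
of subgroups with two properties. Each member is normal in the preceding one, with
abelian or finite quotient; and the last member fixes a branch. By transitivity we
may take this branch to be $u_0$.

Intersect such a chain with the group generated by $T_0$ and $T_1$. This group
acts on the plane spanned by the branches $u_0$ and $u_0-\lambda u_1$. In the basis
$u_0,u_1$ the generators are
\[
\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix},
\]
so the image is Zariski dense in $SL(2,\CC)$. Since $SL(2,\CC)$ is connected and
perfect, density passes to every member of the chain. Thus no member fixes $u_0$.
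\end{proof}

\section{Analytic continuation in the coupling}\label{s4}

\subsection{The right half-plane}

\begin{lemma}\label{coercive}
For $\re B>0$ the operator $1-K_B$ on the segment $[-B,B]$ is invertible. The
function $t\mapsto u(Bt;B)$ in $C[-1,1]$ depends holomorphically on $B$, and so does
$Q(B)$. Moreover
\begin{equation}\label{bounds}
\tfrac12\delta|B|\le|Q(B)|\le2\delta^{-1}|B|,
\end{equation}
where $\delta=\frac13(1-e^{-\epsilon^2/2})$ and $\epsilon=\min(1,1/|B|)$.
\end{lemma}

\begin{proof}
Write $B=\ell e^{i\phi}$, $x=se^{i\phi}$ and $a=e^{-i\phi}$. Then $K_B$ is the
compression to $L^2(-\ell,\ell)$ of convolution with
\[
\frac\lambda{2\pi}\Bigl(\frac1{a+is}+\frac1{a-is}\Bigr).
\]
This function has Fourier transform $\lambda e^{-a|p|}$, so $\|K_B\|\le1$. Its real
part is $\lambda\nu$, where $\nu$ is an even probability density with
\[
\hat\nu(\epsilon)=e^{-\epsilon\cos\phi}\cos(\epsilon\sin\phi)\le e^{-\epsilon^2/2}.
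\]
Let $w(s)=1+\cos\epsilon s\ge0$. On $[-\ell,\ell]$ we have $\cos\epsilon s\ge w/3$,
and hence
\[
\nu*w=w-(1-\hat\nu(\epsilon))\cos\epsilon s\le(1-\delta)w .
\]
Schur's test gives $\re(1-K_B)\ge\delta$. This proves invertibility and the upper
bound. For the lower bound,
\[
|Q|=\Bigl|\int u\,\overline{(1-K_B)u}\,ds\Bigr|\ge\delta\|u\|^2
\ge\tfrac14\delta\|1\|^2 .
\]
Finally the rescaled kernel $Bk(B(t-t'))$ is holomorphic in $B$.
\end{proof}

\subsection{The resolvent kernel}

Put $R:=R_1$ and
\[
\sS:=\{|\re x|<1\},\qquad\sH:=\{|\im x|<\tfrac12\},\qquad\Omega:=\sS\cup\sH .
\]

\begin{lemma}\label{resolvent}
The kernel $R$ continues meromorphically to $\Omega\times\Omega$. Its poles are
simple and lie on $x-y\in i\ZZ\smallsetminus\{0\}$. For $n\ge1$ the function
\[
R(x,y)-\frac{\lambda^n}{2\pi i\,(x-y-in)}
\]
is holomorphic along $x-y=in$.
\end{lemma}

\begin{proof}
The formula $R(x,y)=k(x-y)+\langle k(x-\cdot),(1+R)k(\cdot-y)\rangle$ shows that
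$R$ is holomorphic on $\sH\times\sH$. For $y\in\sH$ the function $R(\cdot,y)$
solves \eqref{LL} with $B=1$ and $g=k(\cdot-y)$. So \eqref{strip} and its mirror
image in the lower half-plane continue $R$ to $\Omega\times\sH$. In \eqref{strip}
poles come only from the terms $\lambda^lk(x-il-y)$. The pole at $x=y+in$ comes
from $l=n-1$ alone, and has residue $\lambda^n/2\pi i$. This proves the lemma on
$\Omega\times\sH$, and by symmetry on $\sH\times\Omega$. In particular $R(x,\pm1)$
is holomorphic on $\sS$.

Now apply $\partial_x+\partial_y$ to the equation for $R(\cdot,y)$ and integrate by
parts. This gives the classical identity
\[
(\partial_x+\partial_y)R(x,y)=R(x,-1)R(y,-1)-R(x,1)R(y,1)=:D(x,y).
\]
The function $D$ is holomorphic on the convex set $\sS\times\sS$. So is
\[
\widetilde R(x,y):=\int_0^{(x+y)/2}D\Bigl(s+\frac{x-y}2,\ s-\frac{x-y}2\Bigr)ds .
\]
On the convex set $\sS\times(\sS\cap\sH)$ the difference $R-\widetilde R$ is killed
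by $\partial_x+\partial_y$. It therefore equals $\varphi(x-y)$, where $\varphi$ is
meromorphic in the whole strip $|\re z|<2$ and has the poles just found. Thus
$\widetilde R+\varphi(x-y)$ continues $R$ to $\sS\times\sS$. The three domains cover
$\Omega\times\Omega$, and their pairwise intersections are connected.
\end{proof}

\subsection{The complementary equation}

Let $\rho$ be the holomorphic continuation of $u(\cdot\,;1)$ to $\Omega$, and put
$R^+(x,y):=R(x,y)+R(x,-y)$. For real $0<B<1$ the even function $u=u(\cdot\,;B)$
satisfies on $[-1,1]$
\[
(1-K_1)(\one_{|x|<B}\,u)=1-\one_{B<|x|<1}\,u .
\]
Applying $1+R$, and pairing with $\rho$, give respectively
\begin{align}
u(x;B)&=\rho(x)-\int_B^1R^+(x,y)\,u(y;B)\,dy,\label{comp}\\
Q(B)&=Q(1)-2\int_B^1\rho(y)\,u(y;B)\,dy .\label{compQ}
\end{align}

These identities remain true for $0<\re B<1$ and $x\in[B,1]$, where $u(x;B)$ is
defined on $[B,1]$ by \eqref{LL}. Indeed, put $x=B+s(1-B)$ and $y=B+s'(1-B)$ with
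$s,s'\in[0,1]$, and let $t\in[-1,1]$. None of $x-Bt$, $x-y$ and $x+y$ is a nonzero
purely imaginary number. So all terms are holomorphic in $B$, by the two lemmas.

For $|\re x|<\re B<1$ we define $U(x;B)$ to be the right side of \eqref{comp}. It
is holomorphic in $(x,B)$. For real $B$ it agrees with $u$ on $(-B,B)$, so it is
the function in \eqref{strip}. Since the poles of $R$ are simple, we have locally
uniformly
\begin{equation}\label{log}
U(x;B)=O\bigl(1+|\log(\re B-|\re x|)|\bigr).
\end{equation}
Hence \eqref{An} converges, and $A_n$ is holomorphic on $0<\re B<1$.

\section{Local structure at imaginary coupling}\label{s5}

As $B\to in/2$, the pole of $R(x,-y)$ on $x+y=in$ reaches the corner $x=y=B$ in
\eqref{comp}. We treat such a corner in general.

\subsection{A perturbed Carleman equation}

Let $c\ne0$ be purely imaginary, and let $\theta$ be the purely imaginary number
with $\sin\pi\theta=-c$. Let $f$ be holomorphic near $[0,1]$, and let $H$ be
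symmetric and holomorphic near $[0,1]^2$. For $0<b<1$ consider the equation
\begin{equation}\label{Carl}
v(\zeta)=f(\zeta)+\int_b^1\Bigl(\frac c{\pi(\zeta+\eta)}+H(\zeta,\eta)\Bigr)
v(\eta)\,d\eta,\qquad b\le\zeta\le1 .
\end{equation}
For small $b$ the right side extends a solution continuously to $[0,1]$ and
holomorphically to $|\zeta|<b$, with at most logarithmic growth at $-b$.

\begin{prop}\label{local}
There are $b_0>0$ and holomorphic functions $F_*$ and $\Delta$ on
$\{|b|<b_0,\ \frac12<|\sigma|<2\}$, with $\Delta\not\equiv0$, such that
$F:=F_*/\Delta$ has the following property. If $0<b<b_0$ and
$\Delta(b,b^\theta)\ne0$, then \eqref{Carl} has a unique solution, and
\[
F(b,b^\theta)=\int_b^1fv,\qquad
(\sigma\partial_\sigma F)(b,b^\theta)
=-\frac1{\cos\pi\theta}\int_{-b}^bv(\zeta)v(-\zeta)\,d\zeta .
\]
\end{prop}

The proof occupies Sections \ref{s52}--\ref{s55}.

\subsection{The model operator}\label{s52}

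Let $\sC$ be the operator on $L^2(0,\infty)$ with kernel $1/(\pi(\zeta+\eta))$. It is
self-adjoint of norm $1$. Since $c$ is imaginary, $1-c\,\sC$ has an inverse $1+G$,
and
\begin{equation}\label{accr}
\re(1-c\,\sC)=1,\qquad\re(1+G)\ge(1+|c|^2)^{-1}.
\end{equation}
The kernel of $G$ is
\begin{equation}\label{G}
G(\zeta,\eta)=\kappa\,
\frac{\eta(\zeta/\eta)^\theta-\zeta(\eta/\zeta)^\theta}{\eta^2-\zeta^2},
\qquad\kappa:=-\frac{\tan\pi\theta}{\pi}.
\end{equation}
To check this we compare Mellin multipliers. For $-1<\re w<0$ the operator
$1-c\,\sC$ multiplies $\zeta^w$ by $1+c/\sin\pi w$. We have
$\mathrm{PV}\int_0^\infty\eta^{a-1}(1-\eta^2)^{-1}d\eta=\frac\pi2\cot\frac{\pi a}2$
for $0<\re a<2$. So the identity plus the kernel \eqref{G} multiplies $\zeta^w$ by
\[
s(w):=1-\frac{\pi\kappa}2\Bigl(\cot\frac{\pi(w-\theta)}2+\tan\frac{\pi(w+\theta)}2\Bigr)
=\frac{\sin\pi w}{\sin\pi w-\sin\pi\theta}.
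\]
The two multipliers are reciprocal, as required.

Put $w_j:=j+(-1)^j\theta$ for $j\ge0$. Expanding \eqref{G} gives
\begin{equation}\label{Gexp}
G(\zeta,\eta)=\kappa\sum_{j\ge0}(-1)^j\zeta^{w_j}\eta^{-1-w_j}\qquad(\zeta<\eta).
\end{equation}
Fix a small $r\in(0,\frac14)$. Let $\sX$ be the Banach space of functions in
$L^2(0,\infty)$ whose restriction to $(0,2r)$ extends to a bounded holomorphic
function on $|\zeta|<2r$. Its norm is the sum of the $L^2$ norm and the supremum on
this disc.

\begin{lemma}\label{series}
There are linear functionals $\ell_j$ on $\sX$, of norm $O(r^{-j})$, such that
$(1+G)h=\sum_j\ell_j(h)\zeta^{w_j}$ on $(0,r)$ for every $h\in\sX$.
\end{lemma}

\begin{proof}
The part of $h$ on $(r,\infty)$ is handled by \eqref{Gexp}. For $0<\zeta<r$ and
$-1<\re w<0$, the same expansion gives
\[
\zeta^w+\int_0^rG(\zeta,\eta)\eta^w\,d\eta
=s(w)\zeta^w-\kappa\sum_j(-1)^j\frac{r^{w-w_j}}{w_j-w}\,\zeta^{w_j}.
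\]
This identity continues meromorphically to $\re w>-1$. At an integer $w=m\ge0$ we
have $s(m)=0$ and $|w_j-m|\ge|\theta|$. Now sum over the Taylor series
$\sum a_m\zeta^m$ of $h$, using $\sum|a_m|r^m\le2\|h\|_\sX$.
\end{proof}

\subsection{A convergent expansion}

Until Section \ref{s55} assume that $H$ has norm less than $1$ on $L^2(0,1)$. Let
$N$ be the operator $1-c\,\sC-H$ on $L^2(0,1)$, extended by the identity on
$L^2(1,\infty)$. By \eqref{accr} it is invertible, and \eqref{Carl} is uniquely
solvable for every $b$.

We have $N=1-c\,\sC-Z$, where $Z$ has kernel $H$ on $(0,1)^2$ and
$-c/(\pi(\zeta+\eta))$ elsewhere. For $r$ small, $Z$ maps $L^2$ boundedly to $\sX$,
and $\eta\mapsto Z(\cdot,\eta)$ extends to a bounded holomorphic $\sX$-valued
function on $|\eta|<2r$. The resolvent identity reads
\[
N^{-1}=(1+G)(1+ZN^{-1}).
\]
By Lemma \ref{series}, for every $h\in\sX$ we get
\begin{equation}\label{hj}
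N^{-1}h=\sum_jh_j\zeta^{w_j}\ \text{ on }(0,r),\qquad h_j=O(r^{-j}\|h\|_\sX).
\end{equation}
Next, $\ell_j(Z\phi)=\langle z_j,\phi\rangle$, where $z_j(\eta)=\ell_j(Z(\cdot,\eta))$
lies in $\sX$ and has norm $O(r^{-j})$. Since $N$ is symmetric, for $\zeta<r$ the
operator $(1+G)ZN^{-1}$ has kernel $\sum_j\zeta^{w_j}(N^{-1}z_j)(\eta)$. Applying
\eqref{hj} to $z_j$, we find that the compression of $N^{-1}$ to $(0,r/2)$ is
\begin{equation}\label{Sjl}
1+G+\sum_{j,l}S_{jl}\,\zeta^{w_j}\otimes\zeta^{w_l},\qquad
S_{jl}=S_{lj}=O(r^{-j-l}).
\end{equation}

Let $f$ and $h$ be holomorphic near $[0,1]$. Extended by zero to $(1,\infty)$, they
lie in $\sX$ if $r$ is small. Let $0<b<r/2$, and let $v_f$, $v_h$ be the
corresponding solutions of \eqref{Carl}. By the definition of $v_f$ on $(0,b)$,
\begin{equation}\label{dual}
\one_{(b,1)}v_f=N^{-1}\bigl(f-\one_{(0,b)}v_f\bigr).
\end{equation}
Put $m_j^f:=\int_0^b\zeta^{w_j}v_f$ and $p_j^f:=f_j-\sum_lS_{jl}m_l^f$. Restricting
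\eqref{dual} to $(0,b)$, and pairing it with $h$, give
\begin{gather}
v_f(\zeta)+\int_0^bG(\zeta,\eta)v_f(\eta)\,d\eta=\sum_jp_j^f\zeta^{w_j}
\qquad(0<\zeta<b),\label{inner}\\
\int_b^1hv_f=\langle h,N^{-1}f\rangle-\sum_jh_jm_j^f .\label{pair}
\end{gather}

We now rescale $(0,b)$ to $(0,1)$. For complex $b$ and $\frac12<|\sigma|<2$ define,
in $L^2(0,1)$,
\[
e_j:=b^j\sigma^{(-1)^j}\zeta^{w_j},\qquad
\Lambda:=1+G+b\sum_{j,l}S_{jl}\,e_j\otimes e_l ,
\]
with $G$ compressed to $(0,1)$. By \eqref{accr}, $\Lambda$ is invertible for small
$|b|$. Therefore
\[
F_{fh}(b,\sigma):=\langle h,N^{-1}f\rangle
-b\Bigl\langle\sum_jh_je_j,\ \Lambda^{-1}\sum_jf_je_j\Bigr\rangle
\]
is holomorphic on a set $\{|b|<b_0,\ \frac12<|\sigma|<2\}$. When $b>0$ and
$\sigma=b^\theta$ we have $e_j=(b\zeta)^{w_j}$. Then \eqref{inner} says that
$\Lambda^{-1}\sum f_je_j=v_f(b\,\cdot)$, and \eqref{pair} becomes
\begin{equation}\label{Ffh}
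F_{fh}(b,b^\theta)=\int_b^1hv_f .
\end{equation}

\subsection{The infinitesimal monodromy}

We have $\sigma\partial_\sigma e_j=(-1)^je_j$, and $\Lambda$ is symmetric.
Differentiating the two sums and $\Lambda^{-1}$ in the definition of $F_{fh}$ gives
\begin{equation}\label{dF}
(\sigma\partial_\sigma F_{fh})(b,b^\theta)
=-\sum_j(-1)^j\bigl(p_j^fm_j^h+p_j^hm_j^f\bigr)
=-\int_0^b(P_fv_h+P_hv_f),
\end{equation}
where $P_f(\zeta):=\sum_j(-1)^jp_j^f\zeta^{w_j}$.

To identify $P_f$, observe that both sides of \eqref{inner} are holomorphic for
$|\zeta|<b$, $|\arg\zeta|<\pi$. For $0<\zeta<b$ take the mean of their boundary
values at $e^{i\pi}\zeta$ and $e^{-i\pi}\zeta$. The right side gives
$\cos(\pi\theta)P_f(\zeta)$. On the left the first term gives $v_f(-\zeta)$, and
\[
G(e^{\pm i\pi}\zeta,\eta)=\kappa\,
\frac{e^{\pm i\pi\theta}\eta(\zeta/\eta)^\theta
+e^{\mp i\pi\theta}\zeta(\eta/\zeta)^\theta}{\eta^2-\zeta^2\pm i0}.
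\]
The two numerators agree at $\eta=\zeta$, so the half-residues cancel in the mean.
We obtain
\[
P_f(\zeta)=\frac{v_f(-\zeta)}{\cos\pi\theta}
+\kappa\ \mathrm{PV}\!\int_0^b
\frac{\eta(\zeta/\eta)^\theta+\zeta(\eta/\zeta)^\theta}{\eta^2-\zeta^2}\,
v_f(\eta)\,d\eta .
\]
The last kernel is $1/(\eta-\zeta)+O(1/(\zeta+\eta))$, so it defines a bounded
operator on $L^2(0,b)$. It is antisymmetric, so it drops out of \eqref{dF}. This
leaves
\begin{equation}\label{dFfh}
(\sigma\partial_\sigma F_{fh})(b,b^\theta)
=-\frac1{\cos\pi\theta}\int_{-b}^bv_f(\zeta)v_h(-\zeta)\,d\zeta .
\end{equation}

\subsection{Completion of the proofs}\label{s55}

\begin{proof}[Proof of Proposition \ref{local}]
By polynomial approximation, write $H=H_0+\sum_{l=1}^Lg_l\otimes g_l$, with complex
polynomials $g_l$ and $\|H_0\|<1$. Put $g_0=f$. For $0\le j,l\le L$ let $v_l$ and
$F_{jl}=F_{lj}$ be the objects $v_{g_l}$ and $F_{g_jg_l}$ constructed above for
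$H_0$. Let $\mathbf F=(F_{jl})_{j,l\ge1}$ and $\mathbf f=(F_{l0})_{l\ge1}$.

By \eqref{Ffh}, the solutions of \eqref{Carl} are the functions
$v=\sum_{l\ge0}t_lv_l$, where $t_0=1$ and $\mathbf t=(t_l)_{l\ge1}$ satisfies
$(1-\mathbf F)\mathbf t=\mathbf f$ at $(b,b^\theta)$. Define
\[
\Delta:=\det(1-\mathbf F),\qquad
F:=F_{00}+\mathbf f^{T}(1-\mathbf F)^{-1}\mathbf f .
\]
Where $\Delta(b,b^\theta)\ne0$ the solution is unique, and $F=\int_b^1fv$. Also
\[
\sigma\partial_\sigma F=\sum_{j,l\ge0}t_jt_l\,\sigma\partial_\sigma F_{jl},
\]
so \eqref{dFfh} gives the second formula of the proposition.

If $\Delta(b,b^\theta)=0$, then the homogeneous form of \eqref{Carl} has a nonzero
solution. After an affine change of variable from $[b,1]$ to $[0,1]$, its integral
operator is compact, is analytic in $b\in(0,1]$, and vanishes at $b=1$. By the
analytic Fredholm theorem such $b$ are isolated. Hence $\Delta\not\equiv0$.
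\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Put $x(\zeta):=in/2+\omega_n\zeta$ and $B=x(b)$. Then \eqref{comp} takes the form
\eqref{Carl}, with $v(\zeta)=u(x(\zeta);B)$, $f(\zeta)=\rho(x(\zeta))$, and
\[
c=\frac{i\lambda^n}2,\qquad
H(\zeta,\eta)=-\omega_nR^+(x(\zeta),x(\eta))-\frac c{\pi(\zeta+\eta)} .
\]
By Lemma \ref{resolvent}, $H$ is holomorphic near $[0,1]^2$. Here $\theta=\theta_n$.
For $-b<\zeta<b$ the extension of $v$ is $U(x(\zeta);B)$, and
$in-x(\zeta)=x(-\zeta)$. Thus
\[
A_n(B)=\omega_n\int_{-b}^bv(\zeta)v(-\zeta)\,d\zeta .
\]
By \eqref{compQ} and Proposition \ref{local}, the function
$\sQ_n:=Q(1)-2\omega_nF$ satisfies both formulas in (2) wherever
$\Delta(b,b^{\theta_n})\ne0$.

Neither $\Delta$ nor $\Delta\sQ_n$ vanishes identically. So for all but finitely
many $\sigma_0$ on the unit circle, each is a power of $b$ times a unit near
$(0,\sigma_0)$. Since $\theta_n$ is nonzero and imaginary, there are positive
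$b\to0$ with $b^{\theta_n}=\sigma_0$. Along this sequence \eqref{bounds} keeps
$|\sQ_n|$ bounded above and away from zero. The two powers of $b$ are therefore
equal. This gives (1) and (2).
\end{proof}

\section{Independence of the infinitesimal monodromy functions}\label{s6}

Superscripts $\pm$ will refer to $\lambda=\pm1$.

\begin{prop}\label{indep}
Let $\sL$, $\sL_+$, $\sL_-$ be linear differential operators in $B$ with analytic
coefficients on $(0,1)$.

(1) If $\sL A_n=0$ for all $n\ge1$, then $\sL=0$.

(2) If $\sL_+A_n^++(-1)^n\sL_-A_n^-=0$ for all $n\ge1$, then $\sL_+=\sL_-=0$.
\end{prop}

\begin{proof}
We isolate the coefficient of $\log n$ in a second difference of $A_n$. Let
$0<B<1$. By \eqref{log} we may replace the path in \eqref{An} by the broken line
through $in-B$, $in$, $0$ and $B$. Put $\psi(s)=U(is)$ for $s>0$, and $\psi(s)=0$
for $s<0$. Then
\[
A_n=2\int_0^Bu(t)U(in-t)\,dt-i(\psi*\psi)(n).
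\]
By \eqref{strip} and \eqref{diff} we have $\psi(s)-\lambda\psi(s-1)=u(is)$ for $s>0$,
$s\ne1$. Put $D_n:=A_n-2\lambda A_{n-1}+\lambda^2A_{n-2}$. For $n\ge3$ and $z=in$ it
follows that
\begin{equation}\label{Dn}
D_n=2\int_0^Bu(t)\bigl(u(z-t)-\lambda u(z-i-t)\bigr)dt
-2\int_0^{z/2}u(x)u(z-x)\,dx .
\end{equation}
Only the principal branch occurs here. It is holomorphic on $|x|>\sqrt2$, including
infinity.

Regard $z$ as a complex variable with $|z|>5$. The first integral in \eqref{Dn} is
holomorphic at $z=\infty$, and so is the part of the second over $[0,2i]$. The
remaining part is
\[
J(z):=\int_{2i}^{z/2}u(x)u(z-x)\,dx,
\]
taken along a path in $2\le|x|\le|z|/2$. When $z$ makes one positive turn, $J$
increases by $2\pi iY(z)$, where
\[
Y(z):=\frac1{2\pi i}\oint_{|x|=2}u(x)u(z-x)\,dx .
\]
So $J-Y\log z$ is single-valued and $O(|z|)$. For $n>5$ we conclude that
\begin{equation}\label{XY}
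D_n(B)=X(in,B)-2Y(in,B)\log n,
\end{equation}
with $X/z$ and $Y$ holomorphic at $z=\infty$. They are jointly holomorphic in $1/z$
and in $B$ near $(0,1)$, because all the integrands are. On $[0,2i]$ this is seen by
writing $u(x)$ as $U(x)$ or $U(x)-\lambda U(x-i)$.

We next compute $Y$. Write $u(x)=1+\sum_{j\ge0}a_jx^{-j-1}$ at infinity. The partial
fraction expansion of $k$ gives
\[
\sum_ja_j\frac{p^j}{j!}=\frac{\lambda\sin p}{\pi}\int_{-B}^Be^{py}u(y)\,dy .
\]
In particular $a_0=0$. Taking the residue gives $Y=\sum_mY_mz^{-m-1}$, with
$Y_m=\sum_j\binom mja_ja_{m-j}$. Hence
\begin{equation}\label{Ym}
\sum_mY_m\frac{p^m}{m!}=\Bigl(\frac{\lambda\sin p}\pi\Bigr)^2\sum_mV_m\frac{p^m}{m!},
\end{equation}
where
\[
V_m(B):=\int_{-B}^B\int_{-B}^B(x+y)^mu(x)u(y)\,dx\,dy .
\]

(1) Apply $\sL$ to \eqref{XY}. The numbers $\log n$ cannot agree for infinitely many
$n$ with the values at $in$ of a function meromorphic at infinity. Therefore
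$\sL Y=0$. By \eqref{Ym}, $\sL V_m=0$ for every $m$. As $B\to0$ we have $u\to1$
uniformly on $[-B,B]$, so $V_{2j}\sim c_jB^{2j+2}$ with $c_j>0$. The analytic
functions $V_{2j}$ are thus linearly independent on every subinterval of $(0,1)$.
This forces $\sL=0$.

(2) The second difference of the hypothesis in $n$ is
$\sL_+D_n^++(-1)^n\sL_-D_n^-=0$. Treating even and odd $n$ separately, as in (1),
gives $\sL_+Y^+\pm\sL_-Y^-=0$ for both signs. So $\sL_+Y^+=\sL_-Y^-=0$, and we
finish as before.
\end{proof}

\section{Differential transcendence in the coupling}\label{s7}

\subsection{The capacitances}

\begin{proof}[Proof of Theorem \ref{thD}]
(1) Suppose that $P\ne0$ vanishes along $Q$. By Lemma \ref{coercive} it does so
throughout $\re B>0$. Some partial derivative of $P$ in the variables $y_j$ does not
vanish identically along $Q$, for otherwise Taylor's theorem would give $P=0$.
Replacing $P$ by a suitable derivative, we may assume that $P$ still vanishes along
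$Q$ and that the linearized operator
\[
\sL:=\sum_{j=0}^m\frac{\partial P}{\partial y_j}(B,Q,\dots,Q^{(m)})\,
\frac{d^j}{dB^j}
\]
is nonzero.

Fix $n\ge1$ and a point $(0,\sigma_0)$ as in Theorem \ref{thC}. On the curve
$\sigma=b^{\theta_n}$ the derivation $d/dB$ is induced by
\[
\sD:=\omega_n^{-1}\bigl(\partial_b+\theta_nb^{-1}\sigma\partial_\sigma\bigr),
\]
which commutes with $\sigma\partial_\sigma$. Consider
\[
\Psi(b,\sigma):=P\bigl(in/2+\omega_nb,\ \sQ_n,\ \sD\sQ_n,\ \dots,\ \sD^m\sQ_n\bigr).
\]
By Theorem \ref{thC}(1), a power of $b$ times $\Psi$ is holomorphic near
$(0,\sigma_0)$. For each $\sigma$ on the unit circle near $\sigma_0$, it vanishes at
all small $b>0$ with $b^{\theta_n}=\sigma$. These $b$ accumulate at $0$. Hence
$\Psi\equiv0$.

Apply $\sigma\partial_\sigma$ to $\Psi$ and restrict to $\sigma=b^{\theta_n}$. By
Theorem \ref{thC}(2) we get $\sL A_n=0$ on an arc, and hence on the whole strip
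$0<\re B<1$. This holds for every $n$, contrary to Proposition \ref{indep}(1).

(2) Clear denominators in a supposed relation. As in (1), we may assume that its
linearizations $\sL_+$ and $\sL_-$ with respect to $Q_1$ and $Q_{-1}$ are not both
zero. Since $\theta_n^-=(-1)^n\theta_n^+$, the two functions are represented on the
single curve $\sigma=b^{\theta_n^+}$ by
\[
\sQ_n^+(b,\sigma)\quad\text{and}\quad\sQ_n^-\bigl(b,\sigma^{(-1)^n}\bigr).
\]
Choose $\sigma_0$ admissible for both. The argument of (1) now gives
$\sL_+A_n^++(-1)^n\sL_-A_n^-=0$ for all $n$, contrary to Proposition \ref{indep}(2).
\end{proof}

\subsection{The ground-state energies}

The following form of the compressibility relation is known, see
\cite[Sect.~II]{Ri}. We include its short proof.

\begin{lemma}\label{compress}
For $B>0$ one has $Q'(B)>0$, and $d^2E/dQ^2=2Q/Q'(B)^2$.
\end{lemma}

\begin{proof}
Let $u_g$ solve \eqref{LL} for a polynomial $g$, and let $u$, $v$, $w$ be the
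solutions for $g=1,x,x^2$. For even $g$, differentiation gives
\begin{align}
(1-K_B)\,\partial_Bu_g&=u_g(B)\bigl(k(x-B)+k(x+B)\bigr),\label{dB}\\
(1-K_B)\,\partial_xu_g&=g'+u_g(B)\bigl(k(x+B)-k(x-B)\bigr).\label{dx}
\end{align}
From \eqref{dB} we get $\frac d{dB}\langle h,u_g\rangle=2u_g(B)u_h(B)$ for even $h$.
Thus $Q'=2u(B)^2$ and $E'=2u(B)w(B)$. Pairing \eqref{dx} for $g=1$ with $v$ gives
$Q=2u(B)v(B)$. Since $Q\ne0$, it follows that $u(B)\neq0$ and $Q'>0$.

Put $\mu:=dE/dQ=w(B)/u(B)$. The function $w-\mu u$ vanishes at $x=B$. By
\eqref{dB} and \eqref{dx},
\[
\partial_Bw-\mu\,\partial_Bu=0,\qquad\partial_x(w-\mu u)=2v .
\]
Differentiating $w(B)-\mu u(B)=0$ therefore gives $\mu'=2v(B)/u(B)=2Q/Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Suppose that one of the energies is differentially algebraic over $\sM(\CC^*)$.
In \eqref{energies} the product $\gamma Q$ is constant, so passing from $\gamma$ to
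$Q$ preserves this field. Hence $E$, as a function of $Q$, is differentially
algebraic over it. By Lemma \ref{compress}, so is $p:=Q'(B)$ as a function of $Q$.
Thus $p$ satisfies a nontrivial polynomial differential equation whose coefficients
are holomorphic in $Q\in\CC^*$.

Write $y_j=Q^{(j)}(B)$, so that $p=y_1$ and $d/dQ=y_1^{-1}d/dB$. By induction,
$d^jp/dQ^j$ equals $y_{j+1}/y_1^j$ plus a polynomial in $y_1^{\pm1},y_2,\dots,y_j$.
This substitution is triangular. After multiplication by a power of $y_1$ it gives
a nonzero $P$ of the kind excluded by Theorem \ref{thD}(1).
\end{proof}

\section{Further directions}

(1) Theorem \ref{thB} covers the root density of the Heisenberg chain, but we have
not treated its magnetization curve. There one eliminates $B$ between two integrals
of the solution, and we have no analogue of Lemma \ref{compress} to recover it.

(2) Theorems \ref{thD} and \ref{thE} do not exclude nested expressions such as
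$\Gamma(\log B)$. An analogue of Theorem \ref{thB}(2) in the coupling would need the
global nonlinear monodromy of $Q$, which we have not determined.

(3) Proposition \ref{local} uses only a simple pole with a suitable constant
residue. It may apply to the digamma kernels of integrable sigma models. One would
also need a substitute for the expansion at infinity in Section \ref{s6}.

\end{document}
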